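\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Sc}{\mathbb S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arsinh}{arsinh}

\title[Hessian pinching for the Liouville equation]{A sharp Hessian pinching theorem for entire solutions of the Liouville equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Liouville equation, one-dimensional symmetry, Hessian pinching, concave solutions, logarithmic convexity}

\begin{document}
\begin{abstract}
We show that an entire solution of $-\Delta u=e^{2u}$ in $\R^n$, $n\ge4$, satisfies $D^2u\le\frac1{n-2}e^{2u}I$ if and only if it is one-dimensional, or $n\ge10$ and it is radial. Thus the hypothesis $D^2u\le0$ in the symmetry theorem of Gui, Li, Wang and Xu can be replaced by a pinching condition, whose constant is optimal for every $n\ge10$. For concave solutions of $-\Delta u=f(u)$, we prove one-dimensional symmetry under the single assumption $\liminf_{s\to-\infty}|s|f(s)\le0$.
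\end{abstract}
\maketitle

\section{Introduction}
The Liouville equation
\begin{equation}\label{eq:L}
-\Delta u=e^{2u}\qquad\text{in }\R^n,\quad n\ge2,
\end{equation}
has two basic families of entire solutions: those which are radial about a point, and the one-dimensional solutions
\[
u(x)=\log\bigl(\lambda\sech(\lambda(x\cdot e-c))\bigr),
\qquad \lambda>0,\quad e\in\Sc^{n-1},\quad c\in\R .
\]
The latter are the only concave solutions. We ask how far from concave every other solution must be.

\subsection{Earlier results on concave solutions}
The question whether concave solutions of \eqref{eq:L} are one-dimensional was suggested by De Giorgi's conjecture. Eremenko, Gui, Li and Xu \cite{EGLX} answered it for solutions which attain their maximum. They also showed that a planar solution bounded from above is either radial or, up to the symmetries of the equation, equal to
\begin{equation}\label{eq:ub}
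u_b(t,y)=-\log\bigl(\sqrt{1+b^2}\cosh t+b\cos y\bigr),\qquad b\ge0.
\end{equation}
Bergweiler, Eremenko and Langley \cite{BEL} classified the concave and the quasiconcave planar solutions by complex analysis.

The work closest to ours is that of Gui, Li, Wang and Xu \cite{GLWX}. Their main theorem states that, in every dimension, a solution of \eqref{eq:L} with $D^2u\le0$ is one-dimensional. The proof starts from a recession direction of a convex superlevel set, so it does not apply once the Hessian is allowed a positive eigenvalue.

\subsection{The pinching problem}
Since $e^{2u}=|\Delta u|$, a scale-invariant measure of the failure of concavity is
\[
\Theta(u)=\sup_{\R^n}\,e^{-2u}\lambda_{\max}(D^2u).
\]
Thus $\Theta(u)\le\theta$ means that
\begin{equation}\label{eq:pinch}
D^2u\le\theta e^{2u}I\qquad\text{in }\R^n .
\end{equation}
The theorem of \cite{GLWX} says that $\Theta(u)>0$ unless $u$ is one-dimensional. Our main result is that there is a gap.

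\begin{theorem}\label{thm:main}
Let $u$ be a $C^2$ solution of \eqref{eq:L} which is not one-dimensional.
\begin{enumerate}
\item[(i)] If $n\ge4$, then
\[
\Theta(u)\ge\frac1{n-2}.
\]
Equality holds if and only if $n\ge10$ and $u$ is radial about a point.
\item[(ii)] If $n=3$, then $\Theta(u)>\frac12$. If $n=2$, then $\Theta(u)=\infty$.
\end{enumerate}
\end{theorem}

Nothing is assumed about the growth, the stability or the level sets of $u$. The bound is optimal for $n=2$ and for all $n\ge10$; the threshold ten is that of Joseph and Lundgren \cite{JL} for radial solutions. We do not determine the best constant for $3\le n\le9$, and for $n=3$ our method does not reach the value $1/(n-2)=1$.

The theorem also applies to the usual conditions between superharmonicity and concavity. Call $u$ \emph{$k$-concave} if the elementary symmetric functions $\sigma_1,\dots,\sigma_k$ of the eigenvalues of $-D^2u$ are nonnegative. Concavity is the case $k=n$.

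\begin{corollary}\label{cor:k}
If $n/2<k\le n$, every $k$-concave solution of \eqref{eq:L} is one-dimensional. For $n\ge10$ this fails for every $k\le n/2$.
\end{corollary}

\subsection{General nonlinearities}
For concave solutions of $-\Delta u=f(u)$, one-dimensional symmetry is proved in \cite[Theorem 1.2]{GLWX} when
\[
f\in C^1,\quad f>0,\quad f'>0,\quad
\liminf_{s\to+\infty}\frac{f(s)}s>0,\quad \lim_{s\to-\infty}|s|f(s)=0.
\]
In the plane it is also proved for positive $f\in C^1$ integrable at $-\infty$ \cite[Theorem 1.3]{GLWX}. Both results are contained in the following one.

\begin{theorem}\label{thm:general}
Let $f:\R\to\R$ be any function with $\liminf_{s\to-\infty}|s|f(s)\le0$. Then every concave $u\in C^2(\R^n)$ with $-\Delta u\le f(u)$ is a function of one Euclidean variable.
\end{theorem}

The number $0$ cannot be replaced by a positive constant, as one sees by dilating the solution $-\sqrt{1+|x|^2}$ of \cite[Section 4.1]{GLWX}.

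\subsection{The gradient alternative and the frequency argument}
The proof of Theorem~\ref{thm:main} divides according to whether a solution of \eqref{eq:L} and \eqref{eq:pinch} satisfies
\begin{equation}\label{eq:grad}
|\nabla u|^2\le\theta e^{2u}\qquad\text{in }\R^n.
\end{equation}
If it does, and $\theta\le1/(n-2)$, spherical means lead to the radial solutions (Section~\ref{sec:radial}). If \eqref{eq:grad} fails at even one point, then $u$ is exponentially close to an affine function in each of two opposite half-spaces (Section~\ref{sec:ends}).

The solutions \eqref{eq:ub} also have two such ends, so the rate of convergence is decisive. It is $e^{-|t|}$ for $u_b$ with $b>0$, whereas \eqref{eq:pinch} forces $e^{-2|t|}$. In Section~\ref{sec:flat} we show that, for $\theta\le\frac12$, the deviation of $u$ from the one-dimensional profile cannot decay this fast at both ends unless it vanishes. The argument is a nonlinear form of the logarithmic convexity method of Agmon and Nirenberg \cite{AN}. Section~\ref{sec:general} proves Theorem~\ref{thm:general} and is independent of the rest.

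\section{Steep directions and affine asymptotes}\label{sec:ends}
Solutions of \eqref{eq:L} are smooth. In this section $u$ satisfies \eqref{eq:L} and \eqref{eq:pinch} with an arbitrary $\theta>0$. Since the trace of $D^2u$ is $-e^{2u}$, its operator norm satisfies
\begin{equation}\label{eq:hess}
\|D^2u\|\le\bigl(1+(n-1)\theta\bigr)e^{2u}.
\end{equation}
We use the Phragm\'en--Lindel\"of principle in the following form: in a slab or a half-space, a superharmonic function which is bounded below and continuous up to the boundary is at least its infimum on the boundary.

A nonconstant affine function $\ell$ is called an \emph{asymptote} of $u$ if $u-\ell$ and $\nabla(u-\ell)$ tend to zero along every ray on which $\ell\to-\infty$.

\begin{lemma}\label{lem:ray}
Suppose that $u_e(x)<-\sqrt\theta\,e^{u(x)}$ for a point $x$ and a unit vector $e$. Then $u$ has an asymptote $\ell$ with $\ell_e<0$, and $u_e(x)^2\le\theta e^{2u(x)}+\ell_e^2$.
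\end{lemma}

\begin{proof}
Along the ray $x+re$, as long as $u_e<0$,
\[
\frac{\mathrm d}{\mathrm dr}\bigl(u_e^2-\theta e^{2u}\bigr)=2u_e\bigl(u_{ee}-\theta e^{2u}\bigr)\ge0 .
\]
Hence $u_e$ stays below a negative constant, and by \eqref{eq:hess} the Hessian decays exponentially along the ray. Integrating twice, we find an affine function $\ell$ such that $u-\ell$ and $\nabla(u-\ell)$ decay exponentially there. It satisfies the two stated inequalities.

Let $x'+re'$ be any ray with $\ell_{e'}<0$. For large $r$, the segment from $x+re$ to $x'+re'$ has length $O(r)$, and $\ell\le-cr$ on it for some $c>0$. On the maximal initial part of the segment where $|u-\ell|\le1$, we have $\|D^2u\|\le Ce^{-2cr}$. Taylor's formula gives $|u-\ell|+|\nabla(u-\ell)|\le Cr^2e^{-c'r}$ on that part, with $c'>0$. For large $r$ it is therefore the whole segment, so $\ell$ is an asymptote.
\end{proof}

One asymptote forces a second, in the opposite direction.

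\begin{lemma}\label{lem:ends}
Suppose that \eqref{eq:grad} fails. After a rotation, write $x=(t,y)\in\R\times\R^{n-1}$. Then $u$ has exactly two asymptotes,
\[
\ell_\pm=\log(2\lambda_\pm)-\tau_\pm,\qquad \tau_\pm=\pm\lambda_\pm(t-c_\pm),
\]
with $\lambda_\pm>0$ and $c_\pm\in\R$. Moreover $u$ is bounded below on every slab $\{|t|\le T\}$, and
\begin{align}
\lambda_\pm e^{-u}&\ge\tfrac12\bigl(e^{\tau_\pm}-\theta e^{-\tau_\pm}\bigr)&&\text{in }\R^n,\label{eq:upper}\\
|D^j(u-\ell_\pm)|&\le Ce^{-2\tau_\pm}\quad(j=0,1,2)&&\text{where }e^{2\tau_\pm}\ge2\theta.\label{eq:decay}
\end{align}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:ray} provides an asymptote, which we may write as $\ell_+$. Two asymptotes decreasing in a common direction coincide, since their difference is affine and tends to zero along every ray with that direction. So there is at most one other asymptote, and it has the form $\ell_-$.

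Put $v=e^{-u}$. Lemma~\ref{lem:ray}, applied in the direction of increasing $t$ wherever $v_t>\sqrt\theta$, gives
\begin{equation}\label{eq:vt}
v_t\le(\theta+\lambda_+^2v^2)^{1/2}\qquad\text{in }\R^n.
\end{equation}
Thus $\arsinh(\lambda_+v/\sqrt\theta)-\tau_+$ is nonincreasing in $t$. Its limit as $t\to+\infty$ is $-\frac12\log\theta$, which proves \eqref{eq:upper} for the plus sign. Inserting this in \eqref{eq:hess} and integrating from $t=+\infty$ gives \eqref{eq:decay} for the plus sign. In particular $u$ is bounded on some hyperplane $\{t=T\}$; let $c$ be its infimum there.

Suppose there is no second asymptote. Then $-v_t\le\sqrt\theta$ by Lemma~\ref{lem:ray}, so $u\ge-C-\log(1+T-t)$ for $t\le T$. For each $\varepsilon>0$, the superharmonic function $u+\varepsilon(T-t)$ is bounded below in this half-space. Hence $u\ge c$ there. Now $z=u-c+1\ge1$ satisfies $-\Delta z\ge e^{2c}z$ on arbitrarily large balls. This is impossible because their first Dirichlet eigenvalues tend to zero; compare \cite[Lemma 2.3]{GLWX}.

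So $\ell_-$ exists, and the estimates with the minus sign follow by reflection. Integrating \eqref{eq:vt} from a hyperplane far to the left, on which $v$ is bounded, gives the lower bound on slabs.
\end{proof}

\section{Rigidity when the gradient bound holds}\label{sec:radial}
Inequality \eqref{eq:grad} says that $e^{-u}$ is $\sqrt\theta$-Lipschitz. For $\theta=1/(n-2)$, the singular solution $\frac12\log(n-2)-\log|x|$ gives equality. We show that $u$ approaches a translate of this solution fast enough to force symmetry. Locating the center from an expansion at infinity is a familiar device for supercritical equations; see Zou \cite{Zou}.

\begin{proposition}\label{prop:radial}
Let $u$ satisfy \eqref{eq:L} and \eqref{eq:grad}, where $\theta>0$ and $(n-2)\theta\le1$. Then $n\ge10$, $\theta=1/(n-2)$, and $u$ is radial about a point.
\end{proposition}

\begin{proof}
\emph{Spherical means.} A bar denotes the mean over $\{|x|=r\}$, with an arbitrary choice of origin. Put $m=-r\bar u'>0$. By \eqref{eq:grad} and Jensen's inequality,
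\begin{equation}\label{eq:m}
rm'+(n-2)m=r^2\,\overline{e^{2u}}\ge\max\{m^2/\theta,\ r^2e^{2\bar u}\}.
\end{equation}
If $m>(n-2)\theta$ somewhere, then $m$ blows up at a finite radius. Hence $n\ge3$ and $m\le1$, so $r^2e^{2\bar u}$ is nondecreasing. It never exceeds $n-2$, since otherwise \eqref{eq:m} would give $m\to\infty$. Therefore $V=\sqrt{n-2}\,e^{-u}$ satisfies $\overline{\log V}\ge\log r$, and so $\overline V\ge r$. Since $|\nabla V|^2\le(n-2)\theta$, we must have $(n-2)\theta=1$.

\smallskip\noindent\emph{The center.} For $\omega\in\Sc^{n-1}$, the function $V(r\omega)-r$ is nonincreasing in $r$, and its spherical mean is nonnegative. It therefore converges in $L^1(\Sc^{n-1})$ to some $b(\omega)$. By the Lipschitz bound, $V(Rx)/R\to|x|$ locally uniformly as $R\to\infty$. Consequently
\[
\phi_R(x)=R\log\frac{V(Rx)}{R|x|}\longrightarrow\frac{b(x/|x|)}{|x|}
\qquad\text{in }L^1_{\rm loc}(\R^n\setminus\{0\}).
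\]
We have $\Delta\phi_R=(n-2)|x|^{-2}R(e^{-2\phi_R/R}-1)=-c_R\phi_R$, where $c_R\to2(n-2)|x|^{-2}$ locally uniformly away from the origin. By interior estimates, $\phi_R$ also converges locally uniformly there. The limit equation reads $\Delta_{\Sc^{n-1}}b+(n-1)b=0$. Thus $b(\omega)=-x_0\cdot\omega$ for some $x_0$, and $V(x)=|x-x_0|+o(1)$ at infinity.

Move the origin to $x_0$. Then $V(r\omega)-r$ decreases to zero, so
\begin{equation}\label{eq:sing}
e^{2u}\le\frac{n-2}{r^2},\qquad u=\tfrac12\log(n-2)-\log r+o(1/r).
\end{equation}

\smallskip\noindent\emph{Symmetry.} Let $g(r)=r\bigl(\overline{(u-\bar u)^2}\bigr)^{1/2}$. Multiply \eqref{eq:L} by $u-\bar u$ and average over the sphere. By \eqref{eq:sing},
\[
\overline{e^{2u}(u-\bar u)}=\overline{(e^{2u}-e^{2\bar u})(u-\bar u)}\le\frac{2(n-2)}{r^2}\,\overline{(u-\bar u)^2}.
\]
The first nonzero eigenvalue of the sphere is $n-1$. Hence, wherever $g>0$,
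\[
0\le\Bigl(\partial_r^2+\frac{n-1}r\partial_r+\frac{n-3}{r^2}\Bigr)\frac gr
=\frac1r\Bigl(g''+\frac{n-3}r g'\Bigr).
\]
As $g$ tends to zero both at $0$ and at $\infty$, the maximum principle gives $g\equiv0$. So $u$ is radial.

\smallskip\noindent\emph{The dimension.} The function $Z=1+ru'=1-m$ is nonnegative, has $Z(0)=1$, and solves $Z''+\frac{n-1}rZ'+2e^{2u}Z=0$. Since $2r^2e^{2u}\to2(n-2)$, Sturm comparison with Euler's equation requires $2(n-2)\le(n-2)^2/4$. This means $n\ge10$.
\end{proof}

\section{Rigidity when the gradient bound fails}\label{sec:flat}
The other half of the alternative does not depend on the dimension.

\begin{proposition}\label{prop:flat}
Let $u$ satisfy \eqref{eq:L} and \eqref{eq:pinch} with $0<\theta\le\frac12$. If \eqref{eq:grad} fails, then $u$ is one-dimensional.
\end{proposition}

Under these hypotheses Lemma~\ref{lem:ends} applies. We may replace $\theta$ by $\frac12$ in \eqref{eq:upper}, and \eqref{eq:decay} holds for $\tau_\pm\ge0$.

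\subsection{The position of the two ends}
A one-dimensional solution has $\lambda_+=\lambda_-$ and $c_+=c_-$. We first show that the ends of $u$ cannot be much farther apart than this. The reason is the classical bound on the width of a slab carrying a solution of the Gelfand problem \cite{Gelfand}.

\begin{lemma}\label{lem:position}
Under the hypotheses of Proposition~\ref{prop:flat}, $u$ is bounded above, $\nabla u$ and $D^2u$ are bounded, $\lambda_+=\lambda_-=:\lambda$, and $\lambda(c_--c_+)\ge-0.02$.
\end{lemma}

\begin{proof}
Let $u^R(t,y)$ be the mean of $u(t,\cdot)$ over the ball of radius $R$ about $y$. Then $-\Delta u^R\ge e^{2u^R}$, and $u^R$ is bounded below on slabs. For $\tau=\tau_\pm\ge0$ put $q=e^{-2\tau}$. By \eqref{eq:decay} and the divergence theorem, $\Delta_yu^R=O(q/R)$. So \eqref{eq:upper} gives
\[
\partial_\tau^2u^R\ge-\frac{4q}{(1-q/2)^2}-\frac{Cq}R=\partial_\tau^2\bigl(2\log(1-q/2)\bigr)-\frac{Cq}R .
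\]
Two integrations from infinity yield $u^R\ge\ell_\pm+2\log(1-q/2)-C/R$. Define $T_\pm$ by $\tau_\pm(T_\pm)=1.2$. Since $2e^{-1.2}(1-\frac12e^{-2.4})^2=0.5489\ldots$, we can fix $R$ so that
\[
e^{u^R}\ge0.548\,\lambda_\pm\qquad\text{on }\{t=T_\pm\}.
\]

We claim that there is $t_0$ with
\begin{equation}\label{eq:t0}
\tau_+(t_0)\ge-0.01,\qquad\tau_-(t_0)\ge-0.01 .
\end{equation}
If $T_+\le T_-$, take $t_0=T_+$. Otherwise let $w_0(t)$ be affine with $w_0(T_\pm)=\log(0.548\lambda_\pm)$, and solve $-w_{j+1}''=e^{2w_j}$ on $[T_-,T_+]$ with the same boundary values. The sequence increases, and $w_j\le u^R$ by the Phragm\'en--Lindel\"of principle. Its limit solves $-w''=e^{2w}$, so it equals $\log(\mu\sech(\mu(t-t_0)))$ for some $\mu>0$ and $t_0\in\R$. Hence
\[
0.548\,\lambda_\pm|T_\pm-t_0|\le\max_{z\ge0}z\sech z=0.6627\ldots .
\]
This gives $\lambda_\pm|T_\pm-t_0|\le1.21$ and proves \eqref{eq:t0}.

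Now \eqref{eq:upper} bounds $u$ from above on both sides of $\{t=t_0\}$. By \eqref{eq:hess} and \eqref{eq:decay}, $D^2u$ and $\nabla u$ are bounded. Integrate the Hamiltonian identity (see \cite{Gui})
\[
\partial_t\bigl(u_t^2-|\nabla_yu|^2+e^{2u}\bigr)=-2\operatorname{div}_y(u_t\nabla_yu)
\]
over $\R\times\{|y|<L\}$. By \eqref{eq:decay}, $(\lambda_+^2-\lambda_-^2)L^{n-1}=O(L^{n-2})$, so $\lambda_+=\lambda_-$. Adding the inequalities in \eqref{eq:t0} finishes the proof.
\end{proof}

\subsection{The frequency argument}
After scaling and translation we have $\lambda=1$ and $\tau_\pm=a\pm t$, with $a\ge-0.01$. For $\tau\ge a$ define
\[
\psi^\pm(\tau,y)=u(\pm(\tau-a),y)-\log\sech\tau,\qquad s=\tanh\tau,\qquad\rho=1-s^2,
\]
and put $F(z)=\frac12(e^{2z}-1-2z)$. By Lemma~\ref{lem:position}, \eqref{eq:decay} and \eqref{eq:upper}, each of the functions $\psi=\psi^\pm$ satisfies
\begin{equation}\label{eq:psi}
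\Delta\psi+\rho F'(\psi)=0,\qquad |D^j\psi|\le Ce^{-2\tau}\ \ (j\le2),\qquad e^{\psi}\le\Lambda(s):=\frac4{1+3s}.
\end{equation}
The last bound controls the nonlinear terms:
\begin{equation}\label{eq:F}
0\le F(\psi)\le\frac{\Lambda^2+2}3\psi^2,\qquad
\psi F'(\psi)-2F(\psi)\le\frac{\Lambda^2-1}3\psi^2 .
\end{equation}
Indeed, $F(z)=2z^2\int_0^1(1-r)e^{2rz}\dd r$ and $e^{2rz}\le1-r+re^{2z}$, which gives the first estimate. Next,
\[
zF'(z)-2F(z)=4z^3\int_0^1r(1-r)e^{2rz}\dd r=z^2\sum_{j\ge1}\frac{2j}{(j+1)(j+2)}\frac{(2z)^j}{j!}.
\]
This is nonpositive for $z\le0$. For $z\ge0$ it is at most $\frac13z^2(e^{2z}-1)$, because $6j\le(j+1)(j+2)$ for integers $j$.

The following function will be a barrier for the rate of decay of $\psi$.

\begin{lemma}\label{lem:barrier}
For $-0.01\le s\le1$ let
\[
\kappa(s)=1-\frac s4,\qquad N_0(s)=\frac{2s(3+s)}{1+3s}+\frac{1-s^2}8 .
\]
Then $N_0'=\frac13(\Lambda^2-1)+\kappa$ and $0.063\le N_0\le2$, and $N_0\ge s+\frac18$ for $s\ge0$. Moreover, with $s_+=\max\{s,0\}$,
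\begin{equation}\label{eq:barrier}
\tfrac14(1-s^2)+2(s+N_0)\kappa>\tfrac43s_+(\Lambda^2+2).
\end{equation}
\end{lemma}

\begin{proof}
The derivative is a direct computation. It is positive, and $N_0(-0.01)>0.063$, $N_0(1)=2$. For $s\ge0$ the first term of $N_0$ is at least $2s$, so $N_0\ge s+\frac18$. For $s\le0$ the left side of \eqref{eq:barrier} is positive. For $s\ge0$ the difference of the two sides, multiplied by $16(1+3s)^2$, equals
\[
8-113s+578s^2-168s^3-186s^4+9s^5 .
\]
On $[0,\frac12]$ this is at least $8-113s+447s^2$, whose discriminant is negative. On $[\frac12,1]$ it is at least $8-113s+224s^2\ge8-s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
It suffices to prove that $\psi^+\equiv\psi^-\equiv0$. Suppose not.

\smallskip\noindent\emph{Averaged identities.} No decay in $y$ is available, so we use a slowly varying weight. For $0<\delta<1$ let $\omega=c_\delta\exp(-\delta\sqrt{1+|y|^2})$ have integral one on $\R^{n-1}$. Then $c_\delta\ge c\delta^{n-1}$ and $|\nabla\omega|+|\Delta\omega|\le C\delta\omega$. Here and below, constants may depend on $u$ but not on $\delta$. For an expression $X$ in $\psi$ and its derivatives, write
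\[
\av X(\tau)=\frac12\sum_\pm\int_{\R^{n-1}}X[\psi^\pm](\tau,y)\,\omega(y)\dd y,
\]
and set
\[
H=\av{\psi^2},\qquad G(\tau)=\int_\tau^\infty\av{|\nabla\psi|^2},\qquad
J(\tau)=4\int_\tau^\infty s\rho\av{F(\psi)} .
\]
Multiplying the equation in \eqref{eq:psi} by $\psi$ and by $2\psi_\tau$, and using $\rho'=-2s\rho$, we find
\begin{gather}
\tfrac12H''=\av{|\nabla\psi|^2}-\rho\av{\psi F'}+O(\delta H),\label{eq:first}\\
\av{\psi_\tau^2-|\nabla_y\psi|^2+2\rho F}'=-4s\rho\av F+O\bigl(\delta\av{|\nabla\psi|^2}\bigr).\notag
\end{gather}
Integrate the second identity from $\tau$ to $\infty$, and use it to eliminate $\av{|\nabla_y\psi|^2}$ from the first. This gives
\begin{equation}\label{eq:key}
\tfrac12H''=2\av{\psi_\tau^2}-\rho\av{\psi F'-2F}-J+O\bigl(\delta(H+G)\bigr).
\end{equation}

\smallskip\noindent\emph{Comparison with the barrier.} Fix $0<\eta\le0.005$ so small that \eqref{eq:barrier} holds with $N_0-2\eta$ in place of $N_0$. Define
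\[
N(\tau)=N_0(s)-\eta-\frac\eta{2+\tau},\qquad h(\tau)=\exp\Bigl(-2\int_a^\tau N\Bigr).
\]
By Lemma~\ref{lem:barrier}, $0.05<N\le2-\eta$, and the derivatives in $\tau$ satisfy
\begin{equation}\label{eq:N}
N'=\rho\Bigl(\frac{\Lambda^2-1}3+\kappa\Bigr)+\frac\eta{(2+\tau)^2},\qquad
-(\kappa\rho h)'\ge\tfrac43s_+(\Lambda^2+2)\rho h .
\end{equation}
Since $H\le Ce^{-4\tau}$, we have $H/h\le Ce^{-2\eta\tau}$. Let $M$ be the maximum of $H/h$ on $[a,\infty)$, attained at $\tau_\delta$. One of $\psi^\pm$ is nonzero, so $M\ge c\delta^{n-1}$. Consequently $\tau_\delta\le C\log(1/\delta)$ for small $\delta$. From $H\le Mh$, \eqref{eq:F} and \eqref{eq:N} we get $J\le M\kappa\rho h$, and in particular
\begin{equation}\label{eq:J}
J\le\kappa\rho H\qquad\text{at }\tau_\delta .
\end{equation}

Suppose $\tau_\delta>a$. At this point $H'=-2NH$ and $(\log H)''\le-2N'$. Also $\int_{\tau_\delta}^\infty H\le10H(\tau_\delta)$, so integration of \eqref{eq:first} gives $G\le CH$ there. By the Cauchy--Schwarz inequality, \eqref{eq:key}, \eqref{eq:F} and \eqref{eq:J},
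\[
-N'H\ge\frac{H''}2-\frac{(H')^2}{2H}\ge\frac{H''}2-2\av{\psi_\tau^2}
\ge-\rho\Bigl(\frac{\Lambda^2-1}3+\kappa\Bigr)H-C\delta H .
\]
Thus $\eta\le C\delta(2+\tau_\delta)^2$, which is false for small $\delta$. Hence $\tau_\delta=a$ for all small $\delta$, and
\begin{equation}\label{eq:end}
H(a)>0,\qquad H\le H(a),\qquad H'(a)\le-2N(a)H(a).
\end{equation}

\smallskip\noindent\emph{Matching the two sides.} Put $s_0=\tanh a\ge-0.01$ and $p=\av\psi$. At $\tau=a$ we have $\psi^+=\psi^-$ and $\psi^+_\tau+\psi^-_\tau=2s_0$. Therefore
\[
p'(a)=s_0,\qquad H'(a)=2s_0p(a).
\]
Since $F'(z)=2z+2F(z)$, averaging the equation gives
\begin{equation}\label{eq:p}
p''+2\rho p+2\rho\av F=O(\delta e^{-2\tau}).
\end{equation}
Multiply by $s$ and integrate, noting that $s(p''+2\rho p)=(sp'-\rho p)'$. We obtain $\rho(a)p(a)=s_0^2-\frac12J(a)+O(\delta)$. With \eqref{eq:end}, this yields
\begin{equation}\label{eq:match}
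\rho(a)N(a)H(a)\le\tfrac12s_0J(a)-s_0^3+C\delta|s_0| .
\end{equation}

If $s_0\ge0$, then \eqref{eq:J} and \eqref{eq:match} give $N(a)\le s_0/2$ for small $\delta$. This contradicts $N(a)\ge s_0+\frac18-2\eta$.

Let $s_0<0$. Since $0\le\av F\le7H(a)$ and $\mathrm ds=\rho\dd\tau$, we have $J(a)\ge-14s_0^2H(a)$. Integrating \eqref{eq:p} and using $|p|\le H(a)^{1/2}$ gives $|s_0|\le2.02\,H(a)^{1/2}+O(\delta)$. As $s_0\neq0$ is fixed, it follows that $s_0^2+C\delta\le4.2H(a)$ for small $\delta$. Now \eqref{eq:match} gives
\[
(1-s_0^2)N(a)\le7|s_0|^3+4.2|s_0|<0.043,
\]
contradicting $N>0.05$.
\end{proof}

\subsection{Sharpness and completion of the proof}
To treat equality we need the following consequence of the phase-plane analysis of \cite{JL}. We include its proof.

\begin{lemma}\label{lem:JL}
If $n\ge10$, every radial solution of \eqref{eq:L} satisfies $\Theta(u)\le1/(n-2)$ and is $k$-concave for all $k\le n/2$.
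\end{lemma}

\begin{proof}
Put $d=n-2$, $m=-ru'>0$ and $E=r^2e^{2u}$. With a dot denoting $r\partial_r$,
\[
\dot m=E-dm,\qquad\dot E=2E(1-m).
\]
The function $D=\frac d2(1+m)-E$ satisfies
\[
\dot m=\tfrac d2(1-m)-D,\qquad \dot D=-\tfrac d2D+(1-m)\bigl(\tfrac14d^2-2E\bigr).
\]
Both $D$ and $1-m$ are positive near $r=0$. While they remain so, $2E<2d\le d^2/4$, and each of them satisfies $\dot X\ge-\frac d2X$. Hence they are positive for all $r$. So $E$ increases, and integrating $(r^dm)'=r^{d-1}E$ gives $dm\le E$.

The eigenvalues of $r^2D^2u$ are $-m$, with multiplicity $n-1$, and $(d+1)m-E\le m\le E/d$. This proves the bound on $\Theta$. The $k$-concavity follows because $\sigma_j(-1,1,\dots,1)=\binom{n-1}j-\binom{n-1}{j-1}\ge0$ for $j\le n/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\ge3$, and suppose that \eqref{eq:pinch} holds with $0<\theta\le\min\{\frac12,\frac1{n-2}\}$. Since $u$ is not one-dimensional, Proposition~\ref{prop:flat} gives \eqref{eq:grad}. By Proposition~\ref{prop:radial}, $n\ge10$, $\theta=1/(n-2)$, and $u$ is radial. Together with Lemma~\ref{lem:JL}, this proves the assertions for $n\ge3$.

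Let $n=2$, and suppose that \eqref{eq:pinch} holds for some $\theta>0$. By Proposition~\ref{prop:radial}, \eqref{eq:grad} fails, so Lemma~\ref{lem:ends} applies. With $z=t+iy$ and $v=e^{-u}$, the function $Q=u_{zz}-u_z^2=-v_{zz}/v$ is entire by \eqref{eq:L}; it is half the Schwarzian derivative used in \cite{EGLX,BEL}. By \eqref{eq:decay}, $Q$ is bounded outside a strip and tends to $-\lambda_+^2/4$ as $t\to+\infty$. By Lemma~\ref{lem:ray} and \eqref{eq:hess}, $|Q|\le C(1+e^{2u})$.

The integrals of $e^{2u}$ over unit discs meeting the strip are uniformly bounded. To see this, apply Green's formula on discs of a fixed large radius, centered on a line $\{t=T\}$ where $u$ is bounded, and use the lower bound for $u$ on slabs. The mean value property now shows that $Q$ is bounded, so it is a real constant. Hence $v_{ty}=0$, that is, $v=v_1(t)+v_2(y)$. By \eqref{eq:decay}, $v-e^{-\ell_+}\to0$ as $t\to+\infty$. So $v_2$ is constant and $u$ is one-dimensional, a contradiction.
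\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:k}]
For $2\le k\le n$, a symmetric matrix $A$ with $\sigma_1(A),\dots,\sigma_k(A)\ge0$ satisfies $A\ge-\frac{n-k}{n(k-1)}\sigma_1(A)I$; see \cite{TW,GVW}. A $k$-concave solution therefore has $\Theta(u)\le\frac{n-k}{n(k-1)}$. For $k>n/2$ this number is less than $1/(n-2)$ if $n\ge4$, and at most $\frac13$ if $n\le3$. Theorem~\ref{thm:main} gives the first assertion, and Lemma~\ref{lem:JL} the second.
\end{proof}

\section{A level-set proof for general nonlinearities}\label{sec:general}
For a concave function the Laplacian controls the whole Hessian. A level set on which the Laplacian is small is therefore almost flat over a long distance, and a sequence of such levels is all that we need.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume that $u$ is nonconstant and $c=|\nabla u(0)|>0$. Choose $t_j\to+\infty$ and $\varepsilon_j>0$ with $f(-t_j)\le\varepsilon_j$ and $t_j\varepsilon_j\to0$. By concavity,
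\[
\|D^2u\|\le-\Delta u\le\varepsilon_j\qquad\text{on }\{u=-t_j\}.
\]
Along the ray from $0$ in the direction $-\nabla u(0)$, the derivative of $u$ is at most $-c$. For large $j$ this ray therefore contains a point $x_j$ with
\[
u(x_j)=-t_j,\qquad|x_j|=O(t_j),\qquad|\nabla u(x_j)|\ge c .
\]
Passing to a subsequence, $\nu_j=\nabla u(x_j)/|\nabla u(x_j)|$ converges to some $\nu$. Put $L_j=(t_j/\varepsilon_j)^{1/2}$, so that $t_j/L_j\to0$ and $\varepsilon_jL_j\to0$.

Fix a unit vector $e\perp\nu$, and unit vectors $e_j\perp\nu_j$ with $e_j\to e$. The solution of
\[
\gamma_j'=e_j-\frac{\nabla u(\gamma_j)\cdot e_j}{\nabla u(\gamma_j)\cdot\nu_j}\,\nu_j,\qquad\gamma_j(0)=x_j,
\]
stays in $\{u=-t_j\}$. As long as $|\nabla u(\gamma_j)-\nabla u(x_j)|\le c/2$, we have $|\gamma_j'|\le2$, and hence $|\nabla u(\gamma_j(r))-\nabla u(x_j)|\le2\varepsilon_jr$. For large $j$ the curve thus exists on $[0,L_j]$, and $\gamma_j'\to e$ uniformly there. Its endpoint $z_j=\gamma_j(L_j)$ satisfies
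\[
z_j/L_j\to e,\qquad u(z_j)/L_j\to0 .
\]
We conclude as in the recession argument of \cite[Lemma 2.1]{GLWX}. For $x\in\R^n$, $r>0$ and large $j$, concavity gives
\[
u\Bigl(\bigl(1-\tfrac r{L_j}\bigr)x+\tfrac r{L_j}z_j\Bigr)\ge\bigl(1-\tfrac r{L_j}\bigr)u(x)+\tfrac r{L_j}u(z_j).
\]
In the limit, $u(x+re)\ge u(x)$. The same holds for $-e$, so $u$ is constant in every direction orthogonal to $\nu$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AN} S.~Agmon and L.~Nirenberg, \emph{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space}, Comm. Pure Appl. Math. \textbf{20} (1967), 207--229.
\bibitem{BEL} W.~Bergweiler, A.~Eremenko and J.~K.~Langley, \emph{On conformal metrics of constant positive curvature in the plane}, J. Math. Phys. Anal. Geom. \textbf{19} (2023), 59--73.
\bibitem{EGLX} A.~Eremenko, C.~Gui, Q.~Li and L.~Xu, \emph{Rigidity results on Liouville equation}, Comm. Anal. Geom. \textbf{33} (2025), 163--184.
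\bibitem{Gelfand} I.~M.~Gelfand, \emph{Some problems in the theory of quasilinear equations}, Amer. Math. Soc. Transl. (2) \textbf{29} (1963), 295--381.
\bibitem{GVW} P.~Guan, J.~Viaclovsky and G.~Wang, \emph{Some properties of the Schouten tensor and applications to conformal geometry}, Trans. Amer. Math. Soc. \textbf{355} (2003), 925--933.
\bibitem{Gui} C.~Gui, \emph{Hamiltonian identities for elliptic partial differential equations}, J. Funct. Anal. \textbf{254} (2008), 904--933.
\bibitem{GLWX} C.~Gui, Q.~Li, C.~Wang and L.~Xu, \emph{Concave entire solutions of the Liouville equation}, preprint (2026), arXiv:2610.33571.
\bibitem{JL} D.~D.~Joseph and T.~S.~Lundgren, \emph{Quasilinear Dirichlet problems driven by positive sources}, Arch. Rational Mech. Anal. \textbf{49} (1973), 241--269.
\bibitem{TW} N.~S.~Trudinger and X.-J.~Wang, \emph{Hessian measures II}, Ann. of Math. (2) \textbf{150} (1999), 579--604.
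\bibitem{Zou} H.~Zou, \emph{Symmetry of positive solutions of $\Delta u+u^p=0$ in $\R^n$}, J. Differential Equations \textbf{120} (1995), 46--88.
\end{thebibliography}
\end{document}
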